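\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newcommand\cx{{\mathbb C}}
\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\rats{{\mathbb Q}}
\newcommand\fld{{\mathbb F}}
\newcommand\abs[1]{\left\lvert #1\right\rvert}
\newcommand\norm[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Mersenne primes and $\epsilon$-uniform mixing\\ on paths and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the continuous-time quantum walk on a path comes arbitrarily close to the uniform distribution. On $n\ge 3$ vertices, this happens if and only if $n$ is a Mersenne prime and the walk starts at the central vertex. The proof combines linear relations among the eigenvalues, the arithmetic of cyclotomic fields, and negacyclic conference matrices. We extend the classification to grids of any dimension. We also show that $K_1$, $K_2$ and $K_{1,3}$ are the only trees with $\epsilon$-uniform mixing from all vertices at once.
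\end{abstract}

\section{Introduction}

A quantum walk that spreads one excitation evenly over a graph prepares a W state, up to local phases, with no external control. The walk on the hypercube does this exactly \cite{Moore2002}, but such uniform mixing is scarce. Godsil, Mullin and Roy \cite{Godsil2017} therefore considered $\epsilon$-uniform mixing, where the distribution only has to come arbitrarily close to uniform. Either property is called \textsl{local} when it is required for just one starting vertex.

Most of what is known concerns regular graphs. For instance, $\epsilon$-uniform mixing occurs on the cycles of length $p$ \cite{Godsil2017} and $p^2$ \cite{Cao2026} for a prime $p$, and on no even cycle other than $C_4$ \cite{Balani2026}. Godsil and Zhan \cite{GodsilZhan2017} showed that the star $K_{1,3}$ has uniform mixing. They asked for more irregular examples, and proposed to begin with local mixing in the common families of irregular graphs. The closest work to ours is that of Monterde \cite{Monterde2026}, who obtained many necessary conditions for local $\epsilon$-uniform mixing. Among trees, she ruled out $\epsilon$-uniform mixing for subdivisions, and for all trees on more than four vertices with no vertex of degree two.

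The most basic irregular family consists of the paths, which model the $XX$ spin chain with equal couplings. A chain of any length can produce a W state if its couplings and fields are engineered \cite{Kay2017}. For equal couplings, the lengths that allow pretty good state transfer between the ends were found in \cite{Godsil2012}. To our knowledge, the corresponding problem for mixing has remained open, and no path on more than three vertices was known to have local $\epsilon$-uniform mixing.

We solve this problem. For $n\ge3$, the path $P_n$ has local $\epsilon$-uniform mixing at a vertex $a$ if and only if $n$ is a prime of the form $2^k-1$ and $a$ is the central vertex (Theorem \ref{thm:main}). Thus the lengths that work are
\[3,\ 7,\ 31,\ 127,\ 8191,\ \ldots,\]
and there are infinitely many of them if and only if there are infinitely many Mersenne primes. We then classify the Cartesian products of paths with this property (Theorem \ref{thm:grid}), and the trees with $\epsilon$-uniform mixing (Theorem \ref{thm:trees}).

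\section{A continuous-time quantum walk}

Let $X$ be a connected graph on $n$ vertices with adjacency matrix $A$. The \textsl{transition matrix} of the quantum walk on $X$ is
\[U(t):=\exp(itA),\qquad t\in\re.\]
A walk started at the vertex $a$ is found at $b$ at time $t$ with probability $\abs{U(t)_{b,a}}^2$. We say $X$ has \textsl{local $\epsilon$-uniform mixing} at $a$ if, for every $\epsilon>0$, there is a time $t$ such that
\begin{equation}\label{eqn:def}
\abs{\,\abs{U(t)_{b,a}}^2-\frac1n\,}<\epsilon
\end{equation}
for all vertices $b$. We say $X$ has \textsl{$\epsilon$-uniform mixing} if, for every $\epsilon>0$, a single time $t$ satisfies \eqref{eqn:def} for all $a$ and $b$. If the left side of \eqref{eqn:def} can be made zero, we drop the $\epsilon$ from these names.

Let $e_a$ be the characteristic vector of $a$. A \textsl{target} for $a$ is a vector $\mu$ with unimodular entries such that
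\[\lim_{m\to\infty}\sqrt n\,U(t_m)e_a=\mu\]
for some sequence of times $(t_m)$. The unit sphere is compact, so local $\epsilon$-uniform mixing occurs at $a$ if and only if $a$ has a target. The following properties of targets are standard; compare \cite{Godsil2017,Monterde2026}.

\begin{lemma}\label{lem:target}
Let $\mu$ be a target for $a$.
\begin{enumerate}[(i)]
\item For every real polynomial $g$, we have $\mu^*g(A)\mu=n\,g(A)_{a,a}$.
\item Every automorphism of $X$ that fixes $a$ also fixes $\mu$.
\item If $X$ is bipartite, then $\mu_b=\pm i^{\dist(a,b)}$ for each vertex $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The unitary matrix $U(t)$ commutes with $g(A)$ and with the automorphisms of $X$. Hence (i) and (ii) hold with $\sqrt n\,U(t)e_a$ in place of $\mu$, and they pass to the limit. If $X$ is bipartite, then $(A^k)_{b,a}=0$ unless $k\equiv\dist(a,b)\pmod 2$. So $U(t)_{b,a}$ is a real multiple of $i^{\dist(a,b)}$, which gives (iii).
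\end{proof}

To show that a given vector is a target, we must control the phases of all relevant eigenvalues at the same time. As in \cite{Godsil2012,Godsil2017}, we do this with Kronecker's theorem.

\begin{theorem}[Kronecker; see {\cite[Theorem 444]{Hardy}}]\label{thm:kron}
Let $\theta_1,\ldots,\theta_d\in\re$ be linearly independent over $\rats$, and let $z_1,\ldots,z_d\in\cx$ be unimodular. Then there is a sequence of times $(t_m)$ such that $e^{it_m\theta_r}\to z_r$ for every $r$.
\end{theorem}

\section{The starting vertex on a path}

In this section we show that a walk on a path can only mix from the centre. Label the vertices of $P_n$ in order by $1,\ldots,n$, and put
\[N:=n+1.\]
We extend each vector $x\in\cx^n$ to a function on $\ints_{2N}$ by the rules
\[x_0=x_N=0,\qquad x_{-j}=-x_j.\]
With this convention, $(Ax)_j=x_{j+1}+x_{j-1}$ for all $j\in\ints_{2N}$. Let $g_k$ be the integer polynomial such that $g_k(y+y^{-1})=y^k+y^{-k}$. Then
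\begin{equation}\label{eqn:cheb}
(g_k(A)x)_j=x_{j+k}+x_{j-k}.
\end{equation}
The \textsl{autocorrelation} of a target $\mu$ is the function
\[\rho(k):=\sum_{j\in\ints_{2N}}\overline{\mu_j}\,\mu_{j+k},\qquad k\in\ints_{2N}.\]
We compute it in two ways.

\begin{lemma}\label{lem:rho}
Let $\mu$ be a target for the vertex $a$ of $P_n$. For each non-zero $k\in\ints_{2N}$,
\[\rho(k)=-n\,(\delta_{k,2a}+\delta_{k,-2a}).\]
\end{lemma}
\begin{proof}
Replacing $j$ by $-j$ shows that $\rho(k)=\rho(-k)$. So by \eqref{eqn:cheb},
\[\mu^*g_k(A)\mu=\frac12\sum_{j\in\ints_{2N}}\overline{\mu_j}\,(\mu_{j+k}+\mu_{j-k})=\rho(k).\]
The extension of $e_a$ equals $1$ at $a$, equals $-1$ at $-a$, and is zero elsewhere. Hence, for $k\ne0$,
\[g_k(A)_{a,a}=(e_a)_{a+k}+(e_a)_{a-k}=-\delta_{k,-2a}-\delta_{k,2a}.\]
Now apply Lemma \ref{lem:target} (i).
\end{proof}

The second computation pairs the terms of $\rho(k)$ by a reflection. Balani \cite{Balani2026} used a similar pairing for even cycles.

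\begin{lemma}\label{lem:mod4}
Let $\mu$ be a target for a vertex of $P_n$. If $1\le h\le n$ and $2h\ne N$, then $\rho(2h)$ is an integer and
\[\rho(2h)\equiv 2N\pmod 4.\]
\end{lemma}
\begin{proof}
Write $u_j=\overline{\mu_j}\,\mu_{j+2h}$. This is zero exactly when $j$ is one of the four distinct residues $0$, $N$, $-2h$ and $N-2h$. As $j$ and $j+2h$ have the same parity, Lemma \ref{lem:target} (iii) shows that $u_j=\pm1$ for the other $2N-4$ residues. Moreover,
\[u_{-2h-j}=\overline{\mu_{-2h-j}}\,\mu_{-j}=\overline{u_j}=u_j.\]
The involution $j\mapsto -2h-j$ has exactly two fixed points, $-h$ and $N-h$. At each of them $j+2h=-j$, and so $u_j=-1$. The remaining non-zero terms form $N-3$ pairs of equal signs. Therefore
\[\rho(2h)\equiv-2+2(N-3)\equiv 2N\pmod 4.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:centre}
Let $n\ge3$. If $P_n$ has local $\epsilon$-uniform mixing at $a$, then $a=N/2$ and $n\equiv3\pmod4$.
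\end{theorem}
\begin{proof}
Let $\mu$ be a target for $a$. If $N$ is odd, then $\rho(2h)\ne0$ for all $h=1,\ldots,n$ by Lemma \ref{lem:mod4}. By Lemma \ref{lem:rho}, at most two of these values are non-zero, which contradicts $n\ge3$. So $N$ is even and $n$ is odd.

Suppose $2a\ne N$. Then $2a\ne-2a$ in $\ints_{2N}$, and Lemma \ref{lem:rho} gives $\rho(2a)=-n$. This is odd, contrary to Lemma \ref{lem:mod4}. Hence $a=N/2$.

By Lemma \ref{lem:target} (ii), we now have $\mu_{N-j}=\mu_j$. Thus $\abs{(A\mu)_j}^2$ equals $1$ at each end of the path, and equals $4$ at $a$. For $1<j<a$, it takes the same value at $j$ and $N-j$, and this value is $0$ or $4$ by Lemma \ref{lem:target} (iii). It follows that
\[\norm{A\mu}^2\equiv6\pmod8.\]
On the other hand, Lemma \ref{lem:target} (i) gives $\norm{A\mu}^2=n(A^2)_{a,a}=2n$. So $n\equiv3\pmod4$.
\end{proof}

\section{Number theoretic conditions on the length}\label{sec:length}

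Throughout this section, $n\equiv3\pmod4$ and $a=N/2$. We first encode a possible target as a Laurent polynomial. Given signs $\sigma=(\sigma_0,\ldots,\sigma_{a-1})\in\{\pm1\}^a$, define a vector $\mu^\sigma\in\cx^n$ by
\[\mu^\sigma_{a+j}=\mu^\sigma_{a-j}=i^j\sigma_j,\qquad 0\le j<a,\]
and let
\[f_\sigma(x):=\sigma_0+\sum_{j=1}^{a-1}\sigma_j\left(x^j+(-x)^{-j}\right).\]
By Lemma \ref{lem:target}, every target for $a$ equals $\mu^\sigma$ for some $\sigma$. Let $\Omega$ be the set of complex roots of $x^N+1$, and for $\omega\in\Omega$ put
\[\theta(\omega):=-i(\omega-\omega^{-1}).\]
This is a non-zero real number. Since $f_\sigma$ has real coefficients, we have
\begin{equation}\label{eqn:sym}
\begin{aligned}
\theta(-\omega^{-1})&=\theta(\omega),\qquad & f_\sigma(-\omega^{-1})&=f_\sigma(\omega),\\
\theta(\overline\omega)&=-\theta(\omega), & f_\sigma(\overline\omega)&=\overline{f_\sigma(\omega)}.
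\end{aligned}
\end{equation}

\begin{lemma}\label{lem:poly}
Let $\sigma\in\{\pm1\}^a$ and let $(t_m)$ be a sequence of times. Then $\sqrt n\,U(t_m)e_a\to\mu^\sigma$ if and only if
\begin{equation}\label{eqn:phase}
\lim_{m\to\infty}e^{it_m\theta(\omega)}=\frac{f_\sigma(\omega)}{\sqrt n}\qquad\text{for all }\omega\in\Omega.
\end{equation}
\end{lemma}
\begin{proof}
For $r=1,\ldots,n$, let $v_r$ be the vector with $j$-th entry $\sin(rj\pi/N)$. These vectors form a basis, and $v_r$ is an eigenvector of $A$ with eigenvalue $2\cos(r\pi/N)$. Hence $\sqrt n\,U(t_m)e_a\to\mu^\sigma$ if and only if
\begin{equation}\label{eqn:vr}
\sqrt n\,e^{2it_m\cos(r\pi/N)}\,(v_r)_a\to v_r^T\mu^\sigma
\end{equation}
for each $r$. If $r$ is even, then $(v_r)_{a+j}=-(v_r)_{a-j}$, and both sides of \eqref{eqn:vr} are zero. If $r$ is odd, then $(v_r)_a=\pm1$ and
\[(v_r)_{a\pm j}=(v_r)_a\cos(rj\pi/N).\]
In this case put $\xi=e^{ir\pi/N}$. Then $\theta(i\xi)=\xi+\xi^{-1}=2\cos(r\pi/N)$, and
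\[\frac{v_r^T\mu^\sigma}{(v_r)_a}=\sigma_0+\sum_{j=1}^{a-1}i^j\sigma_j(\xi^j+\xi^{-j})=f_\sigma(i\xi).\]
So \eqref{eqn:vr} is the condition in \eqref{eqn:phase} at $\omega=i\xi$. By \eqref{eqn:sym}, it is also the condition at $-\omega^{-1}=i\xi^{-1}$. As $r$ runs over the odd integers from $1$ to $n$, the numbers $\xi^{\pm1}$ run over $\Omega$. So do the numbers $i\xi^{\pm1}$, because $4$ divides $N$.
\end{proof}

Each linear relation among the eigenvalues $\theta(\omega)$ now forces a multiplicative relation among the algebraic integers $f_\sigma(\omega)$. We use the relations that come from vanishing sums of roots of unity, as was done for paths in \cite{Godsil2012} and for cycles in \cite{Cao2026}.

\begin{theorem}\label{thm:power}
If $P_n$ has local $\epsilon$-uniform mixing at $a$, then $N$ is a power of two.
\end{theorem}
\begin{proof}
Choose $\sigma$ and $(t_m)$ that satisfy \eqref{eqn:phase}. Suppose an odd prime $p$ divides $N$. Let $\eta$ be a primitive $p$-th root of unity and let $\omega\in\Omega$. Then $\omega\eta^j\in\Omega$ for all $j$, and
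\[\sum_{j=0}^{p-1}\theta(\omega\eta^j)=0.\]
Multiplying the corresponding limits in \eqref{eqn:phase}, we get
\[\prod_{j=0}^{p-1}f_\sigma(\omega\eta^j)=n^{(p-1)/2}\sqrt n.\]
Thus $\sqrt n$ lies in the cyclotomic field $\rats(e^{i\pi/N})$, in which only primes dividing $2N$ can ramify.

Since $n\equiv3\pmod4$, it is not a square, and some prime $\ell$ divides it to an odd power. This prime ramifies in $\rats(\sqrt n)$, and hence in $\rats(e^{i\pi/N})$. But $\ell$ does not divide $2N=2(n+1)$, a contradiction.
\end{proof}

The last condition comes from the equation $\abs{f_\sigma(\omega)}^2=n$ alone. The proof is an instance of Turyn's self-conjugacy argument for difference sets \cite{Turyn1965}.

\begin{theorem}\label{thm:prime}
If $P_n$ has local $\epsilon$-uniform mixing at $a$, then $n$ is prime.
\end{theorem}
\begin{proof}
Choose $\sigma$ and $(t_m)$ that satisfy \eqref{eqn:phase}. Fix $\omega\in\Omega$ and put $\gamma=f_\sigma(\omega)$, so that
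\[\gamma\overline\gamma=n.\]
By Theorem \ref{thm:power}, the polynomial $x^N+1$ is irreducible, and $\ints[\omega]\cong\ints[x]/(x^N+1)$. For odd $h$, let $\tau_h$ be the automorphism of $\ints[\omega]$ that sends $\omega$ to $\omega^h$. Since $\omega^n=-\omega^{-1}$, it follows from \eqref{eqn:sym} that $\tau_n$ fixes $\gamma$.

Suppose $n$ has a prime factor $\ell<n$. As $n\equiv3\pmod4$, one of $\ell$ and $\ell n$ is congruent to $1$ modulo $4$; call it $h$. We have $1<\ell<n$ and $n^2\equiv1\pmod{2N}$, so neither $\ell$ nor $\ell n$ is congruent to $1$ modulo $2N$. Now the residues modulo $2N$ that are congruent to $1$ modulo $4$ form a cyclic $2$-group, whose only involution is $N+1$. Hence $h^u\equiv N+1\pmod{2N}$ for some $u\ge1$, and
\[h^un\equiv(N+1)(N-1)\equiv-1\pmod{2N}.\]
Because the automorphisms commute and $\tau_n$ fixes $\gamma$, this gives
\[\overline\gamma=\tau_h^u\tau_n(\gamma)=\tau_\ell^u(\gamma).\]

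For every $y\in\ints[\omega]$ we have $\tau_\ell(y)\equiv y^\ell\pmod\ell$. Therefore
\[\gamma^{1+\ell^u}\equiv\gamma\overline\gamma=n\equiv0\pmod\ell.\]
As $\ell$ is odd, $x^N+1$ has no repeated factor over $\fld_\ell$, and so $\ints[\omega]/(\ell)$ has no non-zero nilpotent element. Thus $\gamma\in\ell\,\ints[\omega]$. However, the powers $\omega^j$ with $-a<j\le a$ form a $\ints$-basis of $\ints[\omega]$, and the coefficient of $\omega^0$ in $\gamma$ is $\sigma_0=\pm1$. This is a contradiction.
\end{proof}

\section{Constructions}

To prove that the conditions above are sufficient, we need signs for which $f_\sigma/\sqrt n$ is unimodular on $\Omega$, and we need enough independent eigenvalues to realize its values as phases.

The signs come from the negacyclic form of Paley's conference matrices, due to Delsarte, Goethals and Seidel \cite{Delsarte1971}. The first row of such a matrix has a single zero, which plays the role of the boundary of the path. We include a proof, since we need the symmetry of this row as well as its orthogonality.

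\begin{lemma}\label{lem:paley}
Let $n\equiv3\pmod4$ be prime, and let $a=N/2$. There is $\sigma\in\{\pm1\}^a$ such that $\abs{f_\sigma(\omega)}^2=n$ for all $\omega\in\Omega$.
\end{lemma}
\begin{proof}
Let $g$ generate the multiplicative group of $\fld_{n^2}$. Let $\Tr(y)=y+y^n$ be the trace to $\fld_n$, and let $\chi$ be the quadratic character of $\fld_n$, with $\chi(0)=0$. Define
\[c_j:=\chi(\Tr(g^j)),\qquad j\in\ints.\]
The element $g^N$ generates $\fld_n^*$, so $\chi(g^N)=-1$. Also $\Tr(g^{-j})=g^{-jN}\Tr(g^j)$. Hence
\[c_{j+N}=-c_j,\qquad c_{-j}=(-1)^jc_j.\]
Further, $c_j=0$ if and only if $g^{j(n-1)}=-1$, that is, if and only if $j\equiv a\pmod N$. So we may take $\sigma_j=c_j$ for $0\le j<a$.

For $\omega\in\Omega$, the sequence $c_j\omega^j$ has period $N$, and $f_\sigma(\omega)$ is its sum over one period. It follows that
\begin{equation}\label{eqn:fsq}
\abs{f_\sigma(\omega)}^2=\sum_{k=0}^{N-1}\omega^k\sum_{j=0}^{N-1}c_jc_{j+k}.
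\end{equation}
For $k=0$, the inner sum is $n$. For $0<k<N$ we have $g^k\notin\fld_n$, and so the map $y\mapsto(\Tr(y),\Tr(g^ky))$ is a bijection from $\fld_{n^2}$ to $\fld_n\times\fld_n$. Thus
\[(n-1)\sum_{j=0}^{N-1}c_jc_{j+k}=\sum_{y\in\fld_{n^2}}\chi(\Tr(y))\,\chi(\Tr(g^ky))=\Big(\sum_{x\in\fld_n}\chi(x)\Big)^2=0.\]
Therefore \eqref{eqn:fsq} equals $n$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:indep}
If $N\ge4$ is a power of two, then the numbers $1$ and $2\cos(s\pi/N)$, for integers $0<s<N/2$, are linearly independent over $\rats$.
\end{lemma}
\begin{proof}
The number $\zeta=e^{i\pi/N}$ has degree $N$ over $\rats$, so the powers $\zeta^s$ with $\abs s<N/2$ are linearly independent. Now use $2\cos(s\pi/N)=\zeta^s+\zeta^{-s}$.
\end{proof}

\subsection{Paths}

We can now prove our main result.

\begin{theorem}\label{thm:main}
The path $P_n$ has local $\epsilon$-uniform mixing at the vertex $a$ if and only if one of the following holds.
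\begin{enumerate}[(i)]
\item $n\le2$.
\item $n$ is a Mersenne prime and $a=(n+1)/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $n=1$ is trivial, and $P_2$ has uniform mixing at time $\pi/4$. For $n\ge3$, condition (ii) is necessary by Theorems \ref{thm:centre}, \ref{thm:power} and \ref{thm:prime}.

Suppose (ii) holds. Then $n\equiv3\pmod4$, and we may choose $\sigma$ as in Lemma \ref{lem:paley}. The positive values of $\theta$ on $\Omega$ form the set
\begin{equation}\label{eqn:support}
\Theta_N:=\{2\cos(r\pi/N): r\text{ odd},\ 0<r<N/2\},
\end{equation}
which is linearly independent over $\rats$ by Lemma \ref{lem:indep}. Each of these values is taken at exactly two points, $\omega$ and $-\omega^{-1}$. At both points, $f_\sigma/\sqrt n$ takes the same unimodular value. So by Theorem \ref{thm:kron}, there are times $(t_m)$ for which the limit in \eqref{eqn:phase} holds whenever $\theta(\omega)>0$. Taking complex conjugates and using \eqref{eqn:sym}, we see that it also holds whenever $\theta(\omega)<0$. By Lemma \ref{lem:poly}, $\mu^\sigma$ is a target for $a$.
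\end{proof}

For example, when $n=7$ the signs $\sigma=(1,1,1,-1)$ satisfy $\abs{f_\sigma(\omega)}^2=7$ on $\Omega$. Hence the walk started at the centre of $P_7$ comes arbitrarily close to the state
\[\frac1{\sqrt7}\,(i,\,-1,\,i,\,1,\,i,\,-1,\,i)^T.\]

Lemma \ref{lem:paley} also applies to primes such as $11$, $19$ and $23$. For these lengths, $\mu^\sigma$ has the same weight on each eigenspace as $\sqrt n\,e_a$, so it satisfies all three conditions of Lemma \ref{lem:target}. It fails to be a target only because of the linear relations among the eigenvalues.

On the longer paths in Theorem \ref{thm:main}, the uniform distribution is approached but never reached. To see this, we follow \cite{Godsil2017} and use the Gelfond--Schneider theorem \cite[Ch 2]{Baker}: if $\lambda\ne0$ and $\beta$ is an irrational algebraic number, then $e^\lambda$ and $e^{\beta\lambda}$ are not both algebraic.

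\begin{corollary}
The path $P_n$ has local uniform mixing at some vertex if and only if $n\le3$.
\end{corollary}
\begin{proof}
The cases $n\le2$ were noted above. The walk from the centre of $P_3$ is uniform when $\cos(\sqrt2\,t)=1/\sqrt3$.

Suppose $n>3$ and local uniform mixing occurs at time $t$. Then $t\ne0$. By Theorem \ref{thm:main}, the walk starts at the centre and $N\ge8$ is a power of two. Applying Lemma \ref{lem:poly} to the constant sequence $t_m=t$, we find that $e^{it\theta}$ is algebraic for each $\theta\in\Theta_N$. But $\Theta_N$ contains $2\cos(\pi/N)$ and $2\cos(3\pi/N)$, whose ratio is algebraic and, by Lemma \ref{lem:indep}, irrational. This contradicts the Gelfond--Schneider theorem.
\end{proof}

\subsection{Grids}

On a Cartesian product, all factors must be close to uniform at a common time. For paths, this imposes no further condition.

\begin{theorem}\label{thm:grid}
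Let $n_1,\ldots,n_d\ge2$. The grid $P_{n_1}\square\cdots\square P_{n_d}$ has local $\epsilon$-uniform mixing at $(a_1,\ldots,a_d)$ if and only if, for each $j$, either $n_j=2$, or $n_j$ is a Mersenne prime and $a_j=(n_j+1)/2$.
\end{theorem}
\begin{proof}
The transition matrix of the grid is the Kronecker product of those of its factors. So the distribution on the grid is the product of the distributions on the factors, and it tends to uniform along a sequence of times if and only if each of them does. Necessity now follows from Theorem \ref{thm:main}.

For sufficiency, consider a factor $P_n$ with $n$ a Mersenne prime. The proof of Theorem \ref{thm:main} shows that it tends to uniform once $e^{it_m\theta}$ tends to a prescribed unimodular limit for each $\theta$ in the set $\Theta_{n+1}$ of \eqref{eqn:support}. We use the same limits for factors of equal length. A factor $P_2$ tends to uniform once $e^{it_m}\to e^{i\pi/4}$.

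Let $N\ge4$ be a power of two that exceeds every $n_j$. The elements of $\Theta_{n+1}$ have the form $2\cos(s\pi/N)$, where $0<s<N/2$ and $s$ is an odd multiple of $N/(n+1)$. Hence the sets $\Theta_{n+1}$ for distinct $n$ are disjoint. By Lemma \ref{lem:indep}, their union together with $1$ is linearly independent over $\rats$. Theorem \ref{thm:kron} therefore gives a single sequence of times with all the prescribed limits.
\end{proof}

\section{Mixing from every vertex of a tree}

If the walk must mix from all vertices at once, a parity argument handles every tree.

\begin{lemma}\label{lem:parity}
If a connected bipartite graph has $\epsilon$-uniform mixing, then the degrees of its vertices all have the same parity.
\end{lemma}
\begin{proof}
By compactness, some sequence $\sqrt n\,U(t_m)$ converges to a matrix $H$ with unimodular entries. This matrix commutes with $A$, and its columns are targets. For any two vertices $a$ and $b$, comparing the $ab$-entries of $AH$ and $HA$ gives
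\[\sum_{u\sim a}H_{u,b}=\sum_{v\sim b}H_{a,v}.\]
By Lemma \ref{lem:target} (iii), every term on either side is $\pm i^{\dist(a,b)+1}$. So the two sums have the same number of terms modulo $2$.
\end{proof}

The lemma excludes vertices of degree two from a tree with $\epsilon$-uniform mixing. The remaining case is Monterde's result \cite{Monterde2026}, and we repeat the short argument for it.

\begin{theorem}\label{thm:trees}
The only trees with $\epsilon$-uniform mixing are $K_1$, $K_2$ and $K_{1,3}$. Each of them has uniform mixing.
\end{theorem}
\begin{proof}
Let $X$ be a tree on $n\ge3$ vertices with $\epsilon$-uniform mixing. Since $X$ has a leaf, all its degrees are odd by Lemma \ref{lem:parity}. The second vertex of a longest path in $X$ then has degree at least three, and at most one of its neighbours is not a leaf. So there are two leaves $u$ and $v$ with a common neighbour. As $A(e_u-e_v)=0$, we have
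\[U(t)_{u,u}-U(t)_{u,v}=1\]
for all $t$. Passing to the limit gives $1\le2/\sqrt n$. Thus $n\le4$, and $X=K_{1,3}$.

Conversely, $K_2$ has uniform mixing at time $\pi/4$, and $K_{1,3}$ has uniform mixing at time $2\pi/\sqrt{27}$ \cite{GodsilZhan2017}.
\end{proof}

\section{Future work}

We have classified local $\epsilon$-uniform mixing on paths and grids, and $\epsilon$-uniform mixing on trees. Our arguments do not settle the following questions.

\begin{enumerate}
\item Which trees have local $\epsilon$-uniform mixing at some vertex? In particular, are there infinitely many such trees of bounded degree? By Theorem \ref{thm:main}, the answer is yes if there are infinitely many Mersenne primes, but an unconditional family would be of interest.

\item Which paths have local $\epsilon$-uniform mixing when $A$ is replaced by the Laplacian? For odd $n\ge3$, the Laplacian walk from the centre of $P_n$ has the same probabilities as the walk on the cycle $C_n$. So this question contains the classification of odd cycles with $\epsilon$-uniform mixing, which is open \cite{Balani2026,Cao2026}. The difficulty is that Lemma \ref{lem:target} (iii) no longer confines the targets to a finite set.

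\item Theorem \ref{thm:kron} gives no bound on the waiting time. For a Mersenne prime $n$, how does the first time at which \eqref{eqn:def} holds grow with $n$ and $1/\epsilon$?
\end{enumerate}

\end{document}
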